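\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cc}{\mathscr C}
\newcommand{\ap}{\,|\,}

\begin{document}

\title{Tight bounds for the unavoidable arrangements of pseudocircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina, Ram\'\i rez-Alfons\'\i n, and Salazar proved that every large enough arrangement of pseudocircles contains one of three specific arrangements of size $m$. They announced a doubly exponential bound, and asked for the best bound. We show that the answer is $2^{\Theta(m^4)}$, both for pseudocircles and for circles.
\end{abstract}

\maketitle

\section{Introduction}

An {\em arrangement of pseudocircles} is a finite set of simple closed curves in the sphere such that any two of them meet in exactly two points, where they cross, and no point lies on three of them. Its {\em size} is its number of curves. Two arrangements are {\em isomorphic} if a self-homeomorphism of the sphere takes one to the other.

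Three arrangements of size $m$ play a special role. We take their names from~\cite{links}.
\begin{itemize}
\item The {\em flower} $\cc^1_m$ consists of $m$ unit circles with centres on a circle of radius $1/2$.
\item The {\em ring} $\cc^2_m$ consists of unit circles $1,\ldots,m$ whose centres lie, in this order, on a segment of length $1$.
\item The {\em boot} $\cc^3_m$ is obtained from concentric circles $1,\ldots,m$ of increasing radii by pushing a thin radial spike of each circle $i<m$ outwards through $i+1,\ldots,m$. The spikes are placed in the cyclic order $1,\ldots,m-1$.
\end{itemize}
In the first two cases the choice of the centres is immaterial, since moving them creates no tangency or triple point.

\begin{theorem}[{Medina, Ram\'\i rez-Alfons\'\i n, and Salazar~\cite[Theorem 2]{mrs}}]\label{thm:old}
For each $m\ge1$ there is a least integer $R(m)$ such that every arrangement of at least $R(m)$ pseudocircles contains a copy of $\cc^1_m$, $\cc^2_m$, or $\cc^3_m$.
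\end{theorem}

The proof in~\cite{mrs} iterates Ramsey's theorem. The authors announce that a longer argument gives $R(m)\le 2^{2^{cm^2}}$, and they ask for the best explicit bound. We know of no later improvement. Related Ramsey statements for curves with more crossings are due to Dobbins, Holmsen, and Hubard~\cite{dhh} and to Kyn\v cl, Medina, and Salazar~\cite{kms}, but these works concern the structure and the number of the unavoidable arrangements. In the analogous problem for pseudolines, $2^{m+o(m)}$ curves suffice~\cite{hmpt}.

We determine $R(m)$ up to a constant factor in the exponent.

\begin{theorem}\label{thm:diag}
$R(m)=2^{\Theta(m^4)}$.
\end{theorem}

Equivalently, every arrangement of $n$ pseudocircles contains a flower, a ring, or a boot of size $\Omega((\log n)^{1/4})$, and this is best possible.

We obtain Theorem~\ref{thm:diag} from a statement that shows what each of the three arrangements contributes to the exponent. Let $R(p,q,r)$ be the least integer such that every arrangement of at least this size contains a copy of $\cc^1_p$, $\cc^2_q$, or $\cc^3_r$.

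\begin{theorem}\label{thm:main}
For all integers $p\ge3$, $q\ge5$, and $r\ge4$,
\[
2^{pqr^2/5040}<R(p,q,r)\le 2^{912\,pqr^2}.
\]
The lower bound holds even for arrangements of circles.
\end{theorem}

From now on, {\em arrangement} means arrangement of pseudocircles.

\section{Diagrams}

A {\em diagram} is a finite family of continuous functions $f_i\colon[0,2\pi]\to\mathbb R$, labelled by integers, with the following properties. We have $f_i(0)=f_i(2\pi)$, and $f_i(0)<f_j(0)$ if $i<j$. Any two graphs meet in exactly two points, where they cross, and crossings of different pairs have different abscissae. We refer to $f_i$ as the {\em curve} $i$, and we compare curves by their labels.

Identifying the lines $x=0$ and $x=2\pi$ and adding two poles turns a diagram into an arrangement. Its isomorphism class is preserved by two {\em symmetries}: reflecting in a vertical line, and reflecting in a horizontal line while reversing the order of the labels.

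It is known that every arrangement contains a diagram of linear size~\cite{lenses}. To get an explicit constant we use the sampling argument of Clarkson and Shor~\cite{cs}.

\begin{proposition}\label{pro:diagram}
Every arrangement of size $N\ge2$ has a subarrangement of size at least $N/17$ that is isomorphic to a diagram.
\end{proposition}

\begin{proof}
We use two known facts on arrangements in the plane. First, the boundary of the union of the discs bounded by $h$ pseudocircles contains at most $6h$ crossings~\cite{klps}. Second, an arrangement whose members all surround the origin is isomorphic to one whose members are all star-shaped with respect to the origin~\cite[Section 2]{lenses} (see also~\cite[Section 1.1]{frs}). In polar coordinates, and after a small perturbation, the latter is a diagram.

Send to infinity a point that lies on no curve, and let $n\ge2$ be the largest number of discs with a common interior point. Each of the $N(N-1)$ crossings is interior to at most $n-2$ discs. Keep each disc independently with probability $1/n$. A given crossing survives and lies on the boundary of the union with probability at least $n^{-2}(1-1/n)^{n-2}\ge 1/(en^2)$. Thus $N(N-1)/(en^2)\le 6N/n$, and so $N\le 6en+1\le17n$. The second fact completes the proof.
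\end{proof}

For curves $i<j$ of a diagram, let $I_{ij}=I_{ji}=(\lambda_{ij},\rho_{ij})$ be the open interval on which $f_i>f_j$. We write $I<J$ if the interval $I$ lies entirely to the left of the interval $J$. Clearly
\begin{equation}\label{eq:basic}
I_{ij}\cap I_{jk}\subseteq I_{ik}\subseteq I_{ij}\cup I_{jk}\qquad\text{whenever } i<j<k.
\end{equation}
The {\em type} of a triple $i<j<k$ is the order of the six endpoints of these three intervals. The triple is {\em split} if $I_{ij}\cap I_{jk}=\emptyset$.

If the triple is not split, then by~\eqref{eq:basic} its three intervals have a common point, $\lambda_{ik}$ is between $\lambda_{ij}$ and $\lambda_{jk}$, and $\rho_{ik}$ is between $\rho_{ij}$ and $\rho_{jk}$. Its type is then determined by its two {\em signs}, those of $\lambda_{jk}-\lambda_{ij}$ and $\rho_{jk}-\rho_{ij}$. If the triple is split, its type is determined by which of $I_{ij}$ and $I_{jk}$ is on the left, and which of them contains $I_{ik}$.

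\begin{observation}\label{obs:types}
Suppose that all triples in a diagram of size at least $3$ have the same type. If they are split, then the diagram is a boot. Otherwise it is a flower if the two signs agree, and a ring if they differ.
\end{observation}

\begin{proof}
The types of the triples determine the order and the directions of the crossings along each curve. These data determine the connected plane graph of the arrangement with its rotation system, and hence the isomorphism class (see~\cite[Section 3]{mrs}). The symmetries act transitively on each of the three classes of types in the statement, so it suffices to give one example for each class. We use polar coordinates.

For the flower, place the centres at distance $1/2$ from the origin, at angles $\pi<\theta_1<\cdots<\theta_m<2\pi$. Then $\rho_{ij}=(\theta_i+\theta_j)/2$ and $\lambda_{ij}=\rho_{ij}-\pi$, so no triple is split and all signs are positive. For the ring, place the centres from left to right on $[-1/2,1/2]\times\{0\}$. Then $I_{ij}\subset I_{jk}$ for all $i<j<k$. For the boot, place the spikes at increasing angles. Then $I_{ik}\subset I_{ij}<I_{jk}$ for all $i<j<k$.
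\end{proof}

We close this section with some notation for split triples. For distinct curves $u,v,w$, we write $u\ap vw$ if $I_{vw}$ is disjoint from both $I_{uv}$ and $I_{uw}$. The following is immediate from~\eqref{eq:basic}.

\begin{observation}\label{obs:apex}
A triple is split if and only if its curves can be named $u,v,w$ so that $u\ap vw$. Moreover:
\begin{itemize}
\item[(a)] If $u\ap vw$, then $u$ is the smallest or the largest of the three curves. If $v$ is the middle one, then $I_{uw}\subset I_{uv}$.
\item[(b)] If $I_{uv}\cap I_{vw}=\emptyset$, then $u\ap vw$ or $w\ap uv$.
\end{itemize}
\end{observation}

\section{Reducing Theorem~\ref{thm:main} to three lemmas}

The first lemma accounts for the factor $pq$ in the upper bound, and the second for the factor $r^2$. The third gives the lower bound.

\begin{lemma}\label{lem:nosplit}
Let $p,q\ge3$. A diagram with no split triple and no copy of $\cc^1_p$ or $\cc^2_q$ has size less than $2^{12pq}$.
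\end{lemma}

\begin{lemma}\label{lem:split}
Let $D\ge128$ and $r\ge3$ be integers. If every $D$ curves of a diagram include a split triple, and the diagram has no copy of $\cc^3_r$, then its size is at most $D^{76(r-2)^2}$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For all integers $s,t,k\ge1$ there is an arrangement of $2^{stk^2}$ circles in which
\begin{itemize}
\item[(i)] every flower has size at most $4s+2$, and at most $2$ if $s=1$;
\item[(ii)] every ring has size at most $6t+2$, and at most $4$ if $t=1$; and
\item[(iii)] every boot has size at most $2k+2$, and at most $3$ if $k=1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:nosplit}, \ref{lem:split}, and~\ref{lem:lower}]
Consider an arrangement of size $N\ge2$ with no copy of $\cc^1_p$, $\cc^2_q$, or $\cc^3_r$. By Lemma~\ref{lem:nosplit}, the diagram given by Proposition~\ref{pro:diagram} satisfies the hypotheses of Lemma~\ref{lem:split} with $D=2^{12pq}$. Thus $N\le17\cdot2^{912pq(r-2)^2}<2^{912pqr^2}$.

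For the lower bound, apply Lemma~\ref{lem:lower} with
\[
s=\max\{1,\lfloor (p-3)/4\rfloor\},\quad t=\max\{1,\lfloor (q-3)/6\rfloor\},\quad k=\max\{1,\lfloor (r-3)/2\rfloor\}.
\]
The resulting arrangement has no copy of $\cc^1_p$, $\cc^2_q$, or $\cc^3_r$, and we have $s\ge p/10$, $t\ge q/14$, and $k\ge r/6$.
\end{proof}

We prove Lemma~\ref{lem:nosplit} now, and the other two lemmas in the next two sections. We distinguish the curves by the lengths of the monotone paths that end at them, following Chv\'atal and Koml\'os~\cite{ck} and Moshkovitz and Shapira~\cite{ms}. With four kinds of paths, their method alone gives a cubic exponent. We save a factor because the four kinds form two opposite pairs.

\begin{proof}[Proof of Lemma~\ref{lem:nosplit}]
For $u<v$, let $P_{uv}$ be the point of $\mathbb R^2$ with coordinates $\lambda_{uv}$ and $\rho_{uv}$. Write $(x,y)\le_1(x',y')$ if $x\le x'$ and $y\le y'$, and $(x,y)\le_2(x',y')$ if $x\le x'$ and $y\ge y'$. Any two points are comparable in at least one of these orders.

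A {\em path} of length $L\ge0$ is a sequence of curves $v_0<\cdots<v_L$. Its {\em points} are $P_{v_0v_1},\ldots,P_{v_{L-1}v_L}$. Suppose that they form a monotone sequence in one of the two orders. Since no triple is split, induction on $j-i$ shows that each coordinate of $P_{v_iv_j}$ lies between the corresponding coordinates of $P_{v_iv_{i+1}}$ and $P_{v_{j-1}v_j}$. Hence all triples of the path have the same type. By Observation~\ref{obs:types}, we have $L\le s:=p-2$ if the order is $\le_1$, and $L\le t:=q-2$ if it is $\le_2$.

For a curve $v$, a point $P\in\mathbb R^2$, and $i\in\{1,2\}$, let $F^i_v(P)$ be the largest length of a path ending at $v$ whose points are $\le_i$-increasing and are all $\le_i P$. Define $G^i_v(P)$ in the same way, with $\le_i$ reversed. Put
\[
\Phi_v(P)=\bigl((F^1_v(P),G^1_v(P)),(F^2_v(P),G^2_v(P))\bigr)\in\{0,\ldots,s\}^2\times\{0,\ldots,t\}^2 .
\]
We say that two pairs $(F,G)$ and $(F',G')$ are {\em opposed} if $(F-F')(G-G')\le0$. With respect to $\le_i$, the function $F^i_v$ is nondecreasing and $G^i_v$ is nonincreasing. Therefore:
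\begin{itemize}
\item[$(*)$] if $(\xi,\zeta)$ and $(\xi',\zeta')$ are values of $\Phi_v$, then $\xi,\xi'$ are opposed or $\zeta,\zeta'$ are opposed.
\end{itemize}

Let $M_v$ be the set of values of $\Phi_v$ that are maximal in the coordinatewise order. If $u<v$, then appending $v$ to the paths that end at $u$ shows that $\Phi_v(P_{uv})$ exceeds $\Phi_u(P_{uv})$ in all four coordinates. Thus some member of $M_v$ does so too, whereas by $(*)$ no member of $M_u$ does. Hence the sets $M_v$ are pairwise distinct, and it remains to count the possibilities for $M=M_v$.

Write $\Delta(F,G)=F-G$, and note that two opposed pairs with the same value of $\Delta$ are equal. For integers $g,h$ with $|g|\le s$ and $|h|\le t$, let
\[
X_h=\{\xi:(\xi,\zeta)\in M,\ \Delta(\zeta)=h\},\qquad Z_g=\{\zeta:(\xi,\zeta)\in M,\ \Delta(\xi)=g\}.
\]
The members of $X_h$ are pairwise opposed. Indeed, suppose that $(\xi,\zeta),(\xi',\zeta')\in M$, that $\Delta(\zeta)=\Delta(\zeta')$, and that $\xi,\xi'$ are not opposed. Then one of $\xi,\xi'$ exceeds the other in both coordinates, and $\zeta=\zeta'$ by $(*)$. This contradicts maximality. Likewise, the members of $Z_g$ are pairwise opposed.

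Thus each $X_h$ lies on a lattice path from $(0,s)$ to $(s,0)$ with unit steps right and down. There are at most $2^{2s}$ such paths, and each has exactly one point for each value of $\Delta$ in $\{-s,\ldots,s\}$. The same holds for $Z_g$, with $t$ in place of $s$. Record one lattice path for each $X_h$ and each $Z_g$, together with the set of pairs $(g,h)=(\Delta(\xi),\Delta(\zeta))$ for $(\xi,\zeta)\in M$. This record determines $M$: given $(g,h)$, we read $\xi$ from the path of $X_h$, and $\zeta$ from the path of $Z_g$. The number of records is at most
\[
2^{2s(2t+1)}\,2^{2t(2s+1)}\,2^{(2s+1)(2t+1)}<2^{12pq}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:split}}

A {\em comb} is a sequence $u_1,\ldots,u_\ell$ of distinct curves such that $u_h\ap u_iu_j$ whenever $h<i<j$. A boot is an example, and so is the arrangement obtained by placing the spikes of a boot in any other order. We derive Lemma~\ref{lem:split} from two statements on combs.

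\begin{proposition}\label{pro:boot}
For $r\ge3$, every comb with more than $2(r-2)^2+1$ terms contains a copy of $\cc^3_r$.
\end{proposition}

\begin{proposition}\label{pro:comb}
Let $D\ge128$ and $k\ge1$ be integers. If every $D$ curves of a diagram include a split triple, and no comb has more than $k+1$ terms, then the diagram has size at most $D^{38k}$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:split}, assuming Propositions~\ref{pro:boot} and~\ref{pro:comb}]
By Proposition~\ref{pro:boot}, we may apply Proposition~\ref{pro:comb} with $k=2(r-2)^2$.
\end{proof}

We recall the Erd\H os--Szekeres theorem~\cite{es}: a sequence of more than $ab$ distinct real numbers has an increasing subsequence of length $a+1$ or a decreasing subsequence of length $b+1$.

\begin{proof}[Proof of Proposition~\ref{pro:boot}]
Let $w$ be the last term of the comb. By Observation~\ref{obs:apex}(a), every other term is smaller than all later terms or larger than all later terms. By symmetry, we may assume that more than $(r-2)^2$ terms $v$ are of the first kind. Their intervals $I_{vw}$ are pairwise disjoint. By the Erd\H os--Szekeres theorem and symmetry, we may assume that among these terms there are $v_1<\cdots<v_{r-1}$ with $I_{v_1w}<\cdots<I_{v_{r-1}w}$. Put $v_r=w$.

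Let $h<i<j$. The intervals $I_{v_hv_i}$ and $I_{v_iv_j}$ are disjoint, and by Observation~\ref{obs:apex}(a) they contain $I_{v_hw}$ and $I_{v_iw}$, respectively. Thus $I_{v_hv_j}\subset I_{v_hv_i}<I_{v_iv_j}$. By Observation~\ref{obs:types}, the curves $v_1,\ldots,v_r$ form a boot.
\end{proof}

To prove Proposition~\ref{pro:comb} we need one more notion. A colouring $\chi$ of the pairs of a set of curves is {\em separating} if $\chi(uv)=\chi(vw)$ whenever $I_{uv}\cap I_{vw}\neq\emptyset$. In such a colouring no triple gets three colours, since two of its intervals meet. Moreover,
\begin{equation}\label{eq:sep}
\chi(uv)=\chi(uw)\ne\chi(vw)\quad\text{implies}\quad u\ap vw .
\end{equation}
The next statement allows us to divide one colour into two.

\begin{proposition}\label{pro:wall}
Suppose that every $D$ curves of a diagram include a split triple. Let $u,v$ be curves, and let $X$ be a nonempty set of curves such that $u\ap vw$ for all $w\in X$. Then there is a set $Y\subseteq X$, with $|Y|\ge|X|/(4D)$, that has a separating red/blue colouring in which $u\ap ww'$ for every red pair $ww'$, and $v\ap ww'$ for every blue pair $ww'$.
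\end{proposition}

\begin{proof}
By symmetry we may assume that $u<v$, and so $u<w$ for all $w\in X$. Reflecting in a vertical line if necessary, we find $X'\subseteq X$, with $|X'|\ge|X|/4$, such that $I_{uw}<I_{vw}$ for all $w\in X'$, and the members of $X'$ are all larger than $v$ or all smaller than $v$. We shall find $Y\subseteq X'$, with $|Y|\ge|X'|/D$, and points $x_w$ for $w\in Y$, such that
\begin{itemize}
\item[(I)] $I_{uw}$ lies to the left of $x_w$, and $I_{vw}$ lies to the right of $x_w$; and
\item[(II)] $I_{ww'}$ is disjoint from the closed segment with ends $x_w$ and $x_{w'}$.
\end{itemize}
We then colour $ww'$ red if $I_{ww'}$ lies to the right of this segment, and blue otherwise. The intervals of a red pair and a blue pair that share $w$ are separated by $x_w$, so this colouring is separating. The other required properties follow from (I).

Suppose first that $v<w$ for all $w\in X'$. Then $I_{uw}\subset I_{uv}<I_{vw}$, and (I) holds with $x_w=\rho_{uv}$ for all $w$. List the numbers $f_w(\rho_{uv})$ in increasing order of $w$. The curves of a decreasing subsequence include no split triple, since all their intervals contain $\rho_{uv}$. Hence there is an increasing subsequence of length at least $|X'|/D$, and its curves satisfy (II).

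Suppose now that $w<v$ for all $w\in X'$. Then (I) holds with $x_w=\rho_{uw}$. Let $w<w'$ be in $X'$, and note that $I_{uw}$ and $I_{uw'}$ both contain $I_{uv}$. If $x_w<x_{w'}$, then $f_w\ge f_u\ge f_{w'}$ on $[x_w,x_{w'}]$, never with two equalities, and so $[x_w,x_{w'}]\subset I_{ww'}$. If $x_w>x_{w'}$, then $f_w\le f_u\le f_{w'}$ on $[x_{w'},x_w]$, and so (II) holds for this pair. List the numbers $x_w$ in increasing order of $w$. If $w<w'<w''$ belong to an increasing subsequence, then $x_{w'}\in I_{ww'}\cap I_{w'w''}$, so this triple is not split. Hence there is a decreasing subsequence of length at least $|X'|/D$, and its curves satisfy (II).
\end{proof}

We also use a theorem of Gallai~\cite{gallai} (see~\cite{gs}). If the pairs of a finite set with at least two elements are coloured so that no triple gets three colours, then the set has a {\em Gallai partition}. This is a partition into at least two nonempty parts such that all pairs between any two given parts have the same colour, and at most two colours in total occur between different parts.

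In the proof below we keep a set $W$ of curves with a separating colouring, and for each colour a set of candidates for one term of a comb. If there are many monochromatic split triples, then we gain a colour at a cost polynomial in $D$. Otherwise we find two sets all of whose mutual intervals share a point, and we pass to one of them. A suitable weight makes both moves profitable.

\begin{proof}[Proof of Proposition~\ref{pro:comb}]
Let $N\ge2$ be the size of the diagram, and put $\eta=D^{-3}$. A {\em state} consists of pairwise disjoint nonempty sets of curves $W,S_1,\ldots,S_t$, where $t\ge1$, and a separating colouring $\chi$ of the pairs of $W$ with colours in $\{1,\ldots,t\}$, such that the following hold.
\begin{itemize}
\item[(S1)] If $u\in S_c$, and $vw$ is a pair of $W$ with $\chi(vw)\ne c$, then $u\ap vw$.
\item[(S2)] Any $t$ curves, one from each $S_c$, can be ordered so that appending any member of $W$ gives a comb.
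\item[(S3)] For each $c$, and for every $u\in S_c$ with at most one exception, the intervals $I_{uw}$ with $w\in W$ have a common point.
\end{itemize}
These conditions are preserved if we replace $W$ or any $S_c$ by a nonempty subset. By (S2), $t\le k$.

A set $Q\subseteq W$ is {\em $c$-tame} if there are no $v,w\in Q$ and $u\in S_c\cup Q$ with $u\ap vw$. Let $g_c$ be the largest size of a $c$-tame set. Then $1\le g_c<D$, and $g_c$ does not increase if $W$ shrinks. The {\em weight} of the state is
\[
|W|\prod_{c=1}^t\frac{D^{38}}{g_c^{15}}.
\]
Taking $t=1$, one curve for $S_1$, and all the others for $W$, we get a state of weight at least $(N-1)D^{23}\ge N$. We fix a state of maximum weight, and put $n=|W|$. If $n=1$, then $N\le D^{38t}\le D^{38k}$, as required. Thus we assume that $n\ge2$, and derive a contradiction.

We will use the following operation. Let $A,B$ be disjoint nonempty subsets of $W$ such that all pairs between them have colour $c$. To {\em keep $A$ and store $B$} is to replace $W$ by $A$, and $S_c$ by $S_c\cup B$. This preserves (S1), by~\eqref{eq:sep}. It also preserves (S2). Indeed, if one of the chosen curves is $b\in B$, we order the other $t-1$ using (S2) for the old state, and put $b$ last. It only remains to check that $u\ap ba$ for each other chosen curve $u$ and each $a\in A$, and this holds by (S1). Finally, (S3) is preserved if $A$ and $B$ are {\em linked}, by which we mean that all the intervals $I_{ab}$ with $a\in A$ and $b\in B$ have a common point. Note that all pairs between linked sets have the same colour, since $\chi$ is separating.

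\medskip
\noindent{\bf Claim A.} {\em Let $v\in W$, let $c$ be a colour, and let $u$ be either a member of $S_c$ or a member of $W$ with $\chi(uv)=c$. Then fewer than $\eta^2n$ curves $w\in W$ satisfy both $\chi(vw)=c$ and $u\ap vw$.}

\smallskip
Let $X$ be the set of these curves, and suppose that $|X|\ge\eta^2n$. Conditions (S1) and (S2) hold with $X\cup\{v\}$ in place of $W$ and $\{u\}$ in place of $S_c$. This is clear if $u\in S_c$. If $u\in W$, then $\chi(uw)=c$ for all $w\in X$, because $I_{uw}$ meets $I_{uv}$, and so we can keep $X\cup\{v\}$ and store $\{u\}$.

Take $Y\subseteq X$ as in Proposition~\ref{pro:wall}. Replace $W$ by $Y$ and $S_c$ by $\{u\}$, put $S_{t+1}=\{v\}$, and give the new colour $t+1$ to the red pairs of colour $c$. We check that this is a state. The new colouring is separating, and (S3) is clear. Condition (S1) only needs checking for $u$ and $v$. For pairs whose old colour is $c$, it follows from Proposition~\ref{pro:wall}. For the other pairs, it follows from the previous paragraph for $u$, and from~\eqref{eq:sep} for $v$. For (S2), we order the curves other than $v$ as in the previous paragraph, and put $v$ last. The remaining requirement is that $u'\ap vw$ for each earlier term $u'$ and each $w\in Y$. This holds by the definition of $X$ if $u'=u$, and by (S1) otherwise.

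The weight has been multiplied by at least $\frac{\eta^2}{4D}\cdot D^{38}\cdot D^{-30}=D/4>1$. This contradiction proves Claim A.

\medskip
\noindent{\bf Claim B.} {\em Let $A,B$ be disjoint nonempty linked subsets of $W$, with $|A|=\alpha n$, $|B|=\beta n$, and $\beta>\eta$. Then}
\begin{equation}\label{eq:linked}
\max\{\alpha^{1/15},1/D\}+(\beta-\eta)^{1/15}\le1.
\end{equation}

Let $c$ be the colour of the pairs between $A$ and $B$, and let $g=g_c$. Let $Q$ be a largest $c$-tame set in the state obtained by keeping $A$ and storing $B$. The weight of this state does not exceed the maximum, so $|Q|\ge\alpha^{1/15}g$. Also $|Q|\ge1\ge g/D$.

Fix $a\in Q$. We show that fewer than $3\eta^2n$ curves $b\in B$ satisfy $u\ap ab$ for some $u\in S_c$. Among the members $u$ of $S_c$ that are not exceptional in (S3), if there are any, let $u^-$ minimize the right endpoint of $I_{ua}$, and let $u^+$ maximize its left endpoint. If $u\ap ab$ for a nonexceptional $u$, then $I_{ab}$ is disjoint from $I_{u'a}$ for some $u'\in\{u^-,u^+\}$. Since $I_{u'a}$ meets $I_{u'b}$, Observation~\ref{obs:apex}(b) gives $u'\ap ab$. Thus only $u^-$, $u^+$, and the exceptional curve need to be considered, and the assertion follows from Claim A.

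Delete these curves from $B$, for every $a\in Q$. Since $3D\eta^2\le\eta$, the remaining set $B'$ has at least $(\beta-\eta)n$ members. Starting again from the original state, keep $B'$ and store $A$, and let $Q'$ be a largest $c$-tame set in the resulting state. As before, $|Q'|\ge(\beta-\eta)^{1/15}g$.

Now $Q\cup Q'$ is $c$-tame in the original state. To see this, suppose that $u\ap vw$, where $v,w\in Q\cup Q'$ and $u\in S_c\cup Q\cup Q'$. By the choice of $Q$ and $Q'$, neither of them contains both $v$ and $w$. The definition of $B'$ then excludes $u\in S_c$. Since $A$ and $B$ are linked, $u\in Q\cup Q'$ is excluded as well. Therefore $|Q|+|Q'|\le g$, which proves Claim B.

\medskip
It remains to find linked sets that violate~\eqref{eq:linked}. Take a Gallai partition of $W$, let $M$ be a largest part, and write $|M|=(1-\gamma)n$, so that $\gamma>0$. We choose a colour $c$ as follows. If $\gamma\ge1/10$, then at least $n^2/20$ pairs join different parts, and we let $c$ be a colour of at least $n^2/40$ pairs. If $\gamma<1/10$, we choose $c$ and a set $A_0\subseteq W\setminus M$, with $|A_0|\ge\gamma n/2$, so that all pairs between $A_0$ and $M$ have colour $c$.

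For $a\in W$, consider the intervals $I_{ab}$ with $b\in W$ and $\chi(ab)=c$. We claim that some point $x_a$ lies in all but at most $2\eta n$ of them. Put $h=\lfloor\eta n\rfloor+1$. We may assume that there are at least $h$ such intervals. By Observation~\ref{obs:apex}(b) and Claim A, fewer than $\eta^2n^2<h^2$ pairs of them are disjoint. Hence the $h$th largest left endpoint is smaller than the $h$th smallest right endpoint, and any point between these two will do. We choose $x_a$ so that it is not the abscissa of a crossing.

A pair $ab$ of colour $c$ is {\em regular} if $I_{ab}$ contains both $x_a$ and $x_b$, and {\em irregular} otherwise. There are at most $2\eta n^2$ irregular pairs.

\medskip
\noindent{\bf Case 1.} $\gamma\ge1/10$.

\smallskip
There are at least $n^2/50$ regular pairs. List $W$ in nondecreasing order of $x_a$. At most $n^2/100$ pairs are at distance less than $n/100$ in this list. Thus there are at least $n^2/100$ pairs whose intervals each contain $x_w$ for at least $n/100$ curves $w$. It follows that some point $x=x_w$ lies in the intervals of at least $n^2/10^4$ pairs of $W$.

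Identify $W$ with $\{1,\ldots,n\}$, preserving the order of the labels, and let $\sigma(i)$ be the rank of $f_i(x)$ among $f_1(x),\ldots,f_n(x)$, counted from below. The pairs whose intervals contain $x$ are the inversions of $\sigma$. For each $\ell$, the sets
\[
A_\ell=\{i: i\le \ell<\sigma(i)\}\qquad\text{and}\qquad B_\ell=\{j:\sigma(j)\le \ell<j\}
\]
have the same size, and every pair between them is an inversion. An inversion $i<j$ satisfies $i<j\le\sigma(i)$ or $\sigma(j)<\sigma(i)<j$. Hence the number of inversions is at most
\[
\sum_i\max\{\sigma(i)-i,0\}+\sum_j\max\{j-\sigma(j),0\}=\sum_{\ell=1}^{n}(|A_\ell|+|B_\ell|).
\]
Thus for some $\ell$ the linked sets $A_\ell$ and $B_\ell$ have size at least $n/20000$. Since $1/20000-\eta>2^{-15}$, both terms in~\eqref{eq:linked} exceed $1/2$, a contradiction.

\medskip
\noindent{\bf Case 2.} $\gamma<1/10$.

\smallskip
Here we only need the following consequence of~\eqref{eq:linked}:
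\begin{equation}\label{eq:weak}
\max\{\alpha^{1/15},1/D\}\le1-\beta+\eta .
\end{equation}
For $a\in A_0$, let $M_a=\{b\in M:x_a\in I_{ab}\}$, so that $|M\setminus M_a|\le2\eta n$. The sets $\{a\}$ and $M_a$ are linked, and so~\eqref{eq:weak} gives $1/D\le\gamma+3\eta$. Thus $\gamma\ge1/(2D)$, and since $D\ge128$ we get $\eta\le\gamma^2/32$.

Each $a\in A_0$ divides $M_a$ into the curves smaller than $a$ and the curves larger than $a$. Suppose that for some $a$ both sets have at least $\gamma n$ members. Call them $A$ and $B$, where $|A|=\alpha n\le|B|$. They are linked, by~\eqref{eq:basic}. Since $\gamma\le\alpha\le1/2$, from~\eqref{eq:weak} we get
\[
\alpha^{1/15}\le\alpha+\gamma+3\eta\le\alpha+2\gamma\le\min\{3\alpha,7/10\}.
\]
This is false, since $\alpha^{1/15}\ge\sqrt\alpha>3\alpha$ if $\alpha\le1/10$, and $\alpha^{1/15}>7/10$ otherwise.

By symmetry we may therefore assume that, for at least half of the curves $a\in A_0$, fewer than $(\gamma+2\eta)n\le2\gamma n$ members of $M$ are smaller than $a$. From these curves we discard the ones that belong to more than $\gamma n$ irregular pairs. We discard at most $4\eta n/\gamma\le\gamma n/8$ curves, so the remaining set $A'$ has at least $\gamma n/8$ members.

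Let $x$ be a median of the points $x_a$ with $a\in A'$, so that each of the sets
\[
A^-=\{a\in A':x_a\le x\}\qquad\text{and}\qquad A^+=\{a\in A':x_a\ge x\}
\]
has at least $\gamma n/16$ members. Let $a^-$ and $a^+$ minimize $f_a(x)$ over $A^-$ and $A^+$, respectively. Let $B$ be the set of curves $b\in M$ that are larger than all members of $A'$ and for which $a^-b$ and $a^+b$ are regular. Then $|B|\ge(1-5\gamma)n$.

For each $b\in B$, the point $x$ lies between $x_b$ and one of $x_{a^-},x_{a^+}$. Hence $x\in I_{a^-b}\cup I_{a^+b}$, and so
\[
f_b(x)<y:=\max\{f_{a^-}(x),f_{a^+}(x)\}.
\]
For one of the sets $A\in\{A^-,A^+\}$ we have $f_a(x)\ge y$ for all $a\in A$. Then $x\in I_{ab}$ for all $a\in A$ and $b\in B$, so $A$ and $B$ are linked. Now~\eqref{eq:weak} gives $(\gamma/16)^{1/15}\le6\gamma$, which is false for $0<\gamma<1/10$. This contradiction completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:lower}}

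We index the circles by binary strings, so that the crossings of two circles are governed by the first position where their strings differ. This idea comes from the stepping-up construction of Erd\H os, Hajnal, and Rado~\cite{ehr}; see~\cite{em} for an earlier geometric version. Each position gets an interval. The intervals form the usual product example with few pairwise overlapping, nested, or disjoint members (see~\cite{dgr}).

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Choose $k^2$ disjoint open subintervals of $(0,2\pi)$, the {\em sectors}. Number them, from left to right,
\[
k,\ldots,1,\quad 2k,\ldots,k+1,\quad\ldots,\quad k^2,\ldots,k^2-k+1.
\]
This sequence has no monotone subsequence of length $k+1$. In each sector choose $2t$ disjoint open intervals, the {\em windows}, $t$ on each side of its midpoint. For $i=1,\ldots,t$, choose a {\em bundle} of $s$ open intervals with distinct endpoints. Their left endpoints lie in the $i$th window to the left of the midpoint, and their right endpoints lie, in the same left-to-right order, in the $i$th window to the right of the midpoint. Thus the endpoints of two chosen intervals alternate if and only if the intervals are in the same bundle. List the $\ell=stk^2$ chosen intervals as $J_1,\ldots,J_\ell$, starting with those in sector $1$, then those in sector $2$, and so on.

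If $J_d=(\theta-\tau,\theta+\tau)$, let $\phi_d(x)=\cos\tau-\cos(x-\theta)$. In $[0,2\pi]$ this function is negative exactly on $J_d$, and it has two simple zeros. For $v\in\{0,1\}^\ell$ and a small $\varepsilon>0$, put
\[
f_v=\sum_{d=1}^{\ell}v_d\,\varepsilon^d\phi_d .
\]
For $v\ne w$, let $d(v,w)$ be the first position where $v$ and $w$ differ. For any three strings,
\begin{equation}\label{eq:ultra}
\text{two of $d(u,v)$, $d(u,w)$, $d(v,w)$ are equal, and the third is larger.}
\end{equation}
If $d=d(v,w)$, then $\varepsilon^{-d}(f_w-f_v)$ tends to $\pm\phi_d$ in the $C^1$ norm as $\varepsilon\to0$. Fix disjoint open intervals around the $2\ell$ endpoints, each contained in its window, and call them {\em slots}. For small $\varepsilon$, the graphs of $f_v$ and $f_w$ meet exactly twice, transversally, once over each of the two slots of $J_d$. We let $I_{vw}$ be the interval between these two abscissae, and we say that the pair $vw$ {\em belongs} to the bundle and to the sector of $J_d$. By~\eqref{eq:ultra}, no three graphs have a common point, so the graphs form an arrangement.

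This arrangement is isomorphic to an arrangement of circles. Indeed, write $f_v(x)=a_v+b_v\cos x+c_v\sin x$. As $\delta\to0$, the radial function of the circle
\[
X^2+Y^2=1+2\delta(a_v+b_vX+c_vY)
\]
is $1+\delta f_v+O(\delta^2)$ in the $C^1$ norm. For small $\delta>0$, these circles therefore cross in the same orders and directions as the graphs.

The crossings of a curve with two other curves always alternate along it in a flower, and never do so in a ring. If $d(u,v)\ne d(v,w)$, then the crossings of $v$ with $u$ and $w$ alternate if and only if $uv$ and $vw$ belong to the same bundle. By~\eqref{eq:ultra}, the three pairs of any triple in a flower belong to one bundle, and the three pairs of a triple in a ring do not. We combine this with a bound on faces.

\medskip
\noindent{\bf Claim C.} {\em Suppose that all crossings of a subarrangement $\mathscr M$ lie over $h$ disjoint intervals. Suppose also that, over each of these intervals, no two curves cross twice and no three curves pairwise cross. Then every face of $\mathscr M$ has at most $2h+2$ vertices.}

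\smallskip
Apart from a possible pole, a face is a component of the region of the cylinder that lies above the upper envelope of some set $\mathscr U\subseteq\mathscr M$ and below the lower envelope of $\mathscr M\setminus\mathscr U$. The two envelopes meet in at most two vertices of the face, namely its two ends. Each other vertex is a vertex of one of the envelopes. Any two curves that appear on the same envelope over one of the $h$ intervals must cross over that interval. Thus at most two curves appear there, and the envelope has at most one vertex there. This proves Claim C.

\medskip
To prove (i), consider a flower of size $m\ge3$. All its pairs belong to one bundle, and so $s\ge2$ by~\eqref{eq:ultra}. Again by~\eqref{eq:ultra}, Claim C applies to the $2s$ slots of this bundle. The common interior of the circles of $\cc^1_m$ is a face with $m$ vertices. Hence $m\le4s+2$.

To prove (ii), consider a ring of size $m\ge3$, labelled as in its definition. Along the curve $j$, the crossings occur in the cyclic order $1\,2\cdots m\,m\cdots2\,1$, with $j$ omitted. If $i<i'<i''$ are different from $j$, then the two crossings with $i'$ divide $j$ into two arcs, one containing the crossings with $i$ and the other those with $i''$. One of these arcs lies over the sector of $\{j,i'\}$, so $\{j,i\}$ or $\{j,i''\}$ belongs to this sector. Thus the pairs that contain $j$ use at most two sectors, namely those of the pairs that $j$ forms with the first and the last of the other curves. It follows that the whole ring only uses the sectors of $\{1,2\}$, $\{1,m\}$, and $\{m-1,m\}$.

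Claim C applies to the at most $6t$ windows in these sectors. The outer face of $\cc^2_m$ has $2m-2$ vertices, and so $m\le6t+2$. If $t=1$, then each sector has only one bundle. Since crossings never alternate, $d(j,\cdot)$ takes at most two values on the ring, for each curve $j$. Divide the strings of the ring into two classes according to the first position where they do not all agree. Within each class $d(j,\cdot)$ takes at most one value, so by~\eqref{eq:ultra} each class has at most two members. Hence $m\le4$.

To prove (iii), we first show that if the crossings of a curve $v$ with $a,b,c$ occur in the cyclic order $aabbcc$, then $va$, $vb$, and $vc$ belong to three different sectors. Suppose, say, that $va$ and $vb$ belong to the same sector. Their intervals contain its midpoint, and their endpoints do not alternate, so we may assume that $I_{vb}\subset I_{va}$. Then $I_{vc}$ lies in one component of $I_{va}\setminus I_{vb}$. Thus $I_{vc}$ lies in the sector and misses its midpoint, which is impossible.

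Now consider a boot of size $m\ge4$, labelled as in its definition. Along $m$, the crossings occur in the cyclic order $1\,1\,2\,2\cdots(m-1)(m-1)$. Hence the pairs $\{j,m\}$ belong to different sectors, and in particular $k\ge2$. For $3\le j<m$, the crossings of $j$ with $1,\ldots,j-1$ and $m$ occur in the cyclic order $1\,1\cdots(j-1)(j-1)\,m\,m$. Thus for each $i<j$ the number $d(j,m)$ differs from both $d(i,j)$ and $d(i,m)$, and~\eqref{eq:ultra} gives $d(i,m)<d(j,m)$.

Therefore the sectors of $\{2,m\},\{3,m\},\ldots,\{m-1,m\}$ have increasing numbers. They also appear in this cyclic order around the cylinder, in one of the two directions. Cutting at $x=0$ divides them into at most two groups, each of which gives a monotone subsequence of the numbering of the sectors. Hence $m-2\le2k$.
\end{proof}

\section{An open question}

We have not determined the constant in the exponent, and we have made no attempt to optimize it. For large $m$, Lemma~\ref{lem:lower} and Theorem~\ref{thm:main} give
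\[
\Bigl(\frac1{96}-o(1)\Bigr)m^4\le\log_2R(m)\le912\,m^4 .
\]
Does $m^{-4}\log_2R(m)$ have a limit, and if so, what is its value?

\begin{thebibliography}{99}

\bibitem{lenses} P.~K. Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir, and S.~Smorodinsky. Lenses in arrangements of pseudo-circles and their applications. {\em J. ACM}, 51:139--186, 2004.

\bibitem{ck} V.~Chv\'atal and J.~Koml\'os. Some combinatorial theorems on monotonicity. {\em Canad. Math. Bull.}, 14:151--157, 1971.

\bibitem{cs} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. {\em Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{dhh} M.~G. Dobbins, A.~F. Holmsen, and A.~Hubard. Regular systems of paths and families of convex sets in convex position. arXiv:1307.0909.

\bibitem{dgr} A.~Dudek, J.~Grytczuk, and A.~Ruci\'nski. Ordered unavoidable sub-structures in matchings and random matchings. {\em Electron. J. Combin.}, 31(2), 2024.

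\bibitem{em} M.~Eli\'a\v s and J.~Matou\v sek. Higher-order Erd\H os--Szekeres theorems. {\em Adv. Math.}, 244:1--15, 2013.

\bibitem{ehr} P.~Erd\H os, A.~Hajnal, and R.~Rado. Partition relations for cardinal numbers. {\em Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.

\bibitem{es} P.~Erd\H os and G.~Szekeres. A combinatorial problem in geometry. {\em Compositio Math.}, 2:463--470, 1935.

\bibitem{frs} S.~Felsner, S.~Roch, and M.~Scheucher. Arrangements of pseudocircles: on digons and triangles. arXiv:2208.12110.

\bibitem{gallai} T.~Gallai. Transitiv orientierbare Graphen. {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem{gs} A.~Gy\'arf\'as and G.~Simonyi. Edge colorings of complete graphs without tricolored triangles. {\em J. Graph Theory}, 46:211--216, 2004.

\bibitem{hmpt} A.~F. Holmsen, H.~N. Mojarrad, J.~Pach, and G.~Tardos. Two extensions of the Erd\H os--Szekeres problem. {\em J. Eur. Math. Soc.}, 22:3981--3995, 2020.

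\bibitem{klps} K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. {\em Discrete Comput. Geom.}, 1:59--71, 1986.

\bibitem{kms} J.~Kyn\v cl, C.~Medina, and G.~Salazar. $k$-arrangements of pseudolines and pseudocircles. arXiv:2610.00773.

\bibitem{links} C.~Medina, S.~Ram\'\i rez, J.~L. Ram\'\i rez-Alfons\'\i n, and G.~Salazar. Positive links with arrangements of pseudocircles as shadows. arXiv:2312.13808.

\bibitem{mrs} C.~Medina, J.~Ram\'\i rez-Alfons\'\i n, and G.~Salazar. The unavoidable arrangements of pseudocircles. {\em Proc. Amer. Math. Soc.}, 147:3165--3175, 2019. We refer to the version arXiv:1805.10957.

\bibitem{ms} G.~Moshkovitz and A.~Shapira. Ramsey theory, integer partitions and a new proof of the Erd\H os--Szekeres theorem. {\em Adv. Math.}, 262:1107--1129, 2014.

\end{thebibliography}

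\end{document}
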